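\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cX}{{\cal X}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eop}{\hspace*{\fill}$\Box$}
\begin{document}

\begin{center}
{\LARGE\bf Real Belyi Theory via Derivations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section*{Introduction}

By Belyi's Theorem \cite{Be1}, the compact Riemann surfaces which can
be defined over $\bar{\QQ}$ are those which cover the sphere with at
most three critical values. K\"ock and Singerman \cite{KS} carried
this theorem, together with its translations into groups and maps,
over to Klein surfaces. They left one implication open for
non-orientable surfaces without boundary, and K\"ock and Lau \cite{KL}
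supplied it by a descent argument.

The aim of this paper is a short and direct proof of the complete
result. We write $\cU$ for the upper half plane and $\Delta$ for its
closure in the Riemann sphere $\hat{\CC}$. We show that, for {\em
every} compact connected Klein surface $S$, the following six
conditions are equivalent.

{\em (i) The field $\bar{\QQ}\cap\RR$ is a field of definition for
$S$.

(ii) There is a Belyi map $\beta: S \ra \Delta$.

(iii) The extended modular group $\Gamma^*$ has a subgroup $L$ of
finite index whose compactified quotient $\overline{\cU/L}$ is
isomorphic to $S$.

(iv) The extended congruence group $\Gamma^*(2)$ has a subgroup $M$ of
finite index with $\overline{\cU/M} \cong S$.

(v) Some extended triangle group, acting on $\cX = \hat{\CC}$, $\CC$
or $\cU$, has a subgroup $K$ of finite index with $\cX/K \cong S$.

(vi) There is a map $\cM$ on $S$ whose map subgroup $K$ satisfies
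$\cX/K \cong S$.}

The main difficulty lies in passing from (ii) to (i). The usual
approach, see \cite{Wo}, \cite{Ko}, \cite{Go} and the recent account
\cite{Dj}, is to show that a Belyi covering has finitely many
conjugates under ${\rm Aut}(\CC)$ and then to convert this finiteness
into a model over $\bar{\QQ}$. For a Klein surface the model must in
addition be made real. This is achieved in \cite{KS} with moduli
fields and the Riemann-Roch Theorem at a boundary point, which is the
source of the exceptional case.

We use derivations of $\RR$ instead. A one-line formula shows that
they act on the space of functions with bounded poles over $\infty$,
and linear algebra then gives a basis of this space with algebraic
Laurent coefficients. This basis generates the real model. We do not
count coverings, and we need no moduli field, Riemann-Roch Theorem,
real point or Galois descent. Belyi's Theorem for Riemann surfaces is
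not used, since the same argument covers all topological types.
Likewise, (iii) to (vi) are all obtained from one gluing rule, without
the corresponding theorems for Riemann surfaces \cite{JS} on which
\cite{KS} relies. We quote only basic facts about Klein surfaces,
derivations and triangle groups, each of which is stated before it is
used.

Several of the ingredients are old. The principle that a projective
variety to which derivations lift descends to their constants is due,
over algebraically closed fields, to Buium \cite{Bu}; Section~1 is an
elementary real instance of it. Functions are normalized by their
Laurent coefficients already in \cite{Ko} and \cite{KS}. The passage
from (i) to (ii) is Belyi's algorithm in its second form \cite{Be2},
which we reproduce for completeness. The description of a surface by
three involutions comes from Bryant and Singerman \cite{BS}; see also
\cite{Gu}.

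Section~1 contains the argument with derivations, and Section~2
deduces that (i) and (ii) are equivalent. Conditions (iii), (iv) and
(v) are treated in Section~3, and condition (vi) in Section~4.

\bigskip

\section*{\S 1 Functions with algebraic critical values}

In this section we determine which meromorphic functions on a Klein
surface can be defined over the field $k := \bar{\QQ}\cap\RR$.

We begin by fixing the standard dictionary, see \cite{AG}. A compact
connected Klein surface $S$ is the quotient
$\pi: Y \ra S = Y/\langle\sigma\rangle$ of its {\em complex double}
$Y$ by an antiholomorphic involution $\sigma$. Here $Y$ is a compact
Riemann surface which either is connected or has two components
exchanged by $\sigma$. The boundary $\partial S$ is the image of the
fixed point set of $\sigma$. The function field of $S$ is
\[F := \{f \textrm{ meromorphic on } Y : f\circ\sigma = \bar{f}\}.\]
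It is finitely generated and of transcendence degree~1 over $\RR$. Its
transcendental elements are the functions which are non-constant on
each component of $Y$; we simply call them {\em non-constant}. The
meromorphic functions on $Y$ form the ring $F + iF$, and they separate
the points of $Y$ (see \S 14 in \cite{Fo}).

{\bf (1.1) Definition.} A {\em model} of $F$ is a field $E$ between
$k$ and $F$, finitely generated and of transcendence degree~1 over
$k$, such that $\RR\otimes_k E \ra F$ is injective and its image has
$F$ as its field of fractions. As in \cite{KS}, condition (i) means
that $F$ has a model.

A {\em derivation} is an additive map satisfying the Leibniz rule; no
continuity is assumed. In characteristic~0, a derivation of a field
extends to any algebraic extension (see Chapter~VIII, \S 5 in
\cite{La}). The extension is unique even if its values are allowed to
lie in a larger field, as one sees by differentiating minimal
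polynomials. In particular, derivations vanish on algebraic numbers.
The following lemma is familiar from differential algebra.

{\bf (1.2) Lemma.} {\em Let $I$ be a set and let $V$ be a
finite-dimensional subspace of $\RR^I$. If every derivation of $\RR$,
applied coordinatewise, maps $V$ into itself, then $V$ has a basis
contained in $k^I$.}

{\em Proof.} Choose coordinates $x_1, \ldots, x_n$ which form a basis
of the dual space of $V$, and let $f_1, \ldots, f_n \in V$ be the dual
basis. For any derivation $\delta$ we have $\delta f_j \in V$ and
$x_i(\delta f_j) = \delta(x_i(f_j)) = 0$ for all $i$, because
$x_i(f_j)$ is $0$ or $1$. Hence $\delta f_j = 0$. So every coordinate
of $f_j$ is killed by all derivations of $\RR$. A transcendental
number $x$ does not have this property: it belongs to a transcendence
basis of $\RR$ over $\QQ$, and $\partial/\partial x$ extends to $\RR$.
\eop

{\bf (1.3) Proposition.} {\em A non-constant function $t \in F$
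belongs to a model of $F$ if and only if the critical values of
$t: Y \ra \hat{\CC}$ lie in $\bar{\QQ}\cup\{\infty\}$.}

{\em Proof.} Suppose first that the critical values lie in
$\bar{\QQ}\cup\{\infty\}$. At each point $P \in Y$ we choose a local
coordinate $s$, vanishing at $P$, such that
\[t = a + s^e,\]
where $e$ is a non-zero integer and $a \in \CC$; at a pole we take
$a=0$. By assumption, {\em either $e=1$ or $a$ is algebraic.} Laurent
expansion at $P$ embeds $F$ into $\CC((s))$.

Let $\delta$ be a derivation of $\RR$. We extend it to $\CC$, and also
to a derivation $D$ of $F$ with $Dt=0$; the latter is possible because
$F$ is algebraic over $\RR(t)$. We claim that, if $f \in F$ has the
expansion $\sum c_n s^n$ at $P$, then
\begin{equation}\label{local}
Df = \sum \delta(c_n)s^n - \delta(a)\sum n c_n s^{n-1}.
\end{equation}
Indeed, the right hand side defines a derivation of $\CC((s))$ which
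equals $\delta$ on $\RR$ and which sends $t$ to
$\delta(a)(1-es^{e-1}) = 0$. It therefore agrees with $D$ on $\RR(t)$,
and hence on $F$.

Let $V$ be the real vector space of all $f \in F$ whose poles lie in
$t^{-1}(\infty)$ and have order at most $N$. Such an $f$ is determined
by its principal parts and constant terms at the points of
$t^{-1}(\infty)$, so $V$ is finite-dimensional. The poles outside
$t^{-1}(\infty)$ of any element of $F$ can be removed by multiplying
with a non-zero element of $\RR[t]$. We may therefore fix $N$ so large
that $V$ generates the field $F$ over $\RR$.

Formula (\ref{local}) shows that $Df$ is holomorphic wherever $f$ is,
and that at a pole of $t$ the derivation $D$ just applies $\delta$ to
the Laurent coefficients. Hence $D(V) \subseteq V$. Now fix a pole $P$
of $t$, and use the real and imaginary parts of the Laurent
coefficients at $P$ as coordinates on $V$. Since $\delta$ was
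arbitrary, Lemma~(1.2) gives a basis $f_1, \ldots, f_n$ of $V$ with
algebraic coefficients at $P$. As $t = s^e$ at $P$, we obtain
\[E := k(t, f_1, \ldots, f_n) \subseteq \bar{\QQ}((s)).\]
The fields $\RR$ and $E$ together generate $F$. If $\sum x_j g_j = 0$
with $g_j \in E$ and with $x_j \in \RR$ linearly independent over $k$,
then comparing real and imaginary parts of coefficients shows that all
$g_j$ vanish. Thus $\RR\otimes_k E \ra F$ is injective. In particular,
elements of $E$ which are algebraically independent over $k$ remain so
over $\RR$, and $E$ has transcendence degree~1. So $E$ is a model
containing $t$.

Conversely, let $t$ belong to a model $E$. Write $E = k(t,y)$ with a
primitive element $y$, so that $F = \RR(t)[y]$. Let $P \in Y$ be a
point such that $t(P)$ is a transcendental number. The coefficients of
the minimal polynomial of $y$ over $k(t)$ have no pole at $t(P)$, and
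its discriminant has no zero there. By the implicit function theorem,
$y$ is a holomorphic function of $t$ on a neighbourhood of $P$. On
this neighbourhood every element of $F+iF$ is then a meromorphic
function of $t$. As these elements separate points, $t$ is injective
near $P$. \eop

\bigskip

\section*{\S 2 Belyi's Theorem for all compact Klein surfaces}

We now derive the equivalence of (i) and (ii) from Proposition~(1.3).

The non-constant morphisms $\beta: S \ra \Delta$ are the maps induced
by the non-constant functions $t \in F$, where $\Delta$ is viewed as
the quotient of $\hat{\CC}$ by complex conjugation.

{\bf (2.1) Definition.} We call $\beta$ a {\em Belyi map}, and $t$ a
{\em Belyi function} of $S$, if $t$ has at most three critical values
on each component of $Y$. We call $t$ {\em normalized} if all its
critical values lie in $\{0,1,\infty\}$.

Here and in Section~4 we use the classical function $b$ given by
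\[b(z) = \frac{27z^2(1-z)^2}{4(z^2-z+1)^3}, \qquad
1-b(z) = \frac{(z+1)^2(z-2)^2(2z-1)^2}{4(z^2-z+1)^3}.\]
It is invariant under $z \mapsto 1-z$ and $z \mapsto 1/z$, and hence
under the group $\Sigma$ of the six M\"obius transformations which
permute $0,1,\infty$. As $b$ has degree~6, its fibres are the orbits
of $\Sigma$. It maps $0,1,\infty$ to $0$. The fibres over
$0,1,\infty$, visible in the two formulae, account for all its ten
critical points (counted with multiplicity). So $b\circ t$ is
normalized whenever $t$ is.

{\bf (2.2) Lemma.} {\em If $S$ has a Belyi function, then it has a
normalized one.}

{\em Proof.} Let $t$ be a Belyi function, let $Y_0$ be a component of
$Y$, and let $B$ be a set of three points containing the critical
values of $t$ on $Y_0$. If $Y=Y_0$, then conjugation permutes these
values, and we choose $B$ stable under conjugation. Let $\mu$ be a
M\"obius transformation with $\mu(B) = \{0,1,\infty\}$. The critical
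values of $f := b\circ\mu\circ t$ on $Y_0$ lie in $\{0,1,\infty\}$.

If $Y \neq Y_0$, we extend $f$ to $Y$ by the rule
$f\circ\sigma = \bar{f}$. If $Y=Y_0$, then the transformation
$\bar{\mu}$ with the conjugate coefficients also maps $B$ onto
$\{0,1,\infty\}$, so $b\circ\bar{\mu} = b\circ\mu$. Thus
$b\circ\mu \in \RR(z)$, and again $f \in F$. \eop

{\bf (2.3) Theorem.} {\em Conditions (i) and (ii) are equivalent for
every compact connected Klein surface $S$.}

{\em Proof.} If (ii) holds, then $F$ has a model by Lemma~(2.2) and
Proposition~(1.3).

Now let $t$ be a non-constant element of a model. By
Proposition~(1.3), its finite critical values lie in a finite set
$B \subset \bar{\QQ}$ which is stable under
${\rm Gal}(\bar{\QQ}/\QQ)$. Suppose that $B$ has $r>0$ elements
outside $\QQ$, and let $p \in \QQ[z]$ be the monic polynomial of
degree $r$ with these roots. The finite critical values of $p\circ t$
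lie in the Galois stable set $p(B) \cup \{p(z) : p'(z)=0\}$, which has
at most $r-1$ elements outside $\QQ$. Repeating this step, we may
assume that $B \subset \QQ$. We may also assume that $|B| \ge 2$.

For a suitable positive integer $N$, the coefficients $n_a$ in the
partial fraction expansion
\[\frac{N}{\prod_{a\in B}(z-a)} = \sum_{a \in B}\frac{n_a}{z-a}\]
are non-zero integers. Their sum is $0$ because $|B| \ge 2$. The
displayed function is the logarithmic derivative of
$g := \prod_{a\in B}(z-a)^{n_a} \in \QQ(z)$, and it has no zero in
$\CC$. So the critical points of $g$ lie in $B \cup\{\infty\}$. Since
$g(B) \subseteq \{0,\infty\}$ and $g(\infty)=1$, the function
$g\circ t \in F$ is a Belyi function. \eop

\bigskip

\section*{\S 3 Sheets of Belyi functions and extended triangle groups}

The purpose of this section is to attach three involutions to a
normalized Belyi function $t$ of $S$ and to read off conditions (iii),
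(iv) and (v) from them.

We regard $\Delta$ as a triangle with vertices $0,1,\infty$. The open
side opposite to the vertex $v$ is denoted by $I_v$; thus
$I_0 = (1,\infty)$, $I_1 = (-\infty,0)$ and $I_\infty = (0,1)$. The
three domains $W_v := (\CC\setminus\RR)\cup I_v$ are simply connected,
and their union is $\CC\setminus\{0,1\}$, over which $t$ is an
unramified covering.

A {\em sheet} of $t$ is a holomorphic map $\varphi: \cU \ra Y$ with
$t\circ\varphi = {\rm id}$. The sheets form a finite set $\Omega$.
Each sheet $\varphi$ extends uniquely to a holomorphic section
$\varphi_v$ of $t$ over $W_v$. Since
$z \mapsto \sigma(\varphi_v(\bar{z}))$ is again such a section, the
formula
\begin{equation}\label{inv}
(\varphi r_v)_v(z) = \sigma(\varphi_v(\bar{z})), \qquad z \in W_v,
\end{equation}
defines permutations $r_0, r_1, r_\infty$ of $\Omega$, written on the
right, with $r_v^2=1$.

We recall that a finite unramified covering of $\CC\setminus\{0,1\}$
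can be completed to a branched covering of $\hat{\CC}$, and that
isomorphisms of such coverings extend to the completions
(Theorems~8.4 and~8.5 in \cite{Fo}).

{\bf (3.1) Lemma.} {\em The set $\Omega$ with the permutations
$r_0,r_1,r_\infty$ determines the Klein surface $S$ up to isomorphism.
The group generated by these permutations is transitive.}

{\em Proof.} The surface $Y' := t^{-1}(\CC\setminus\{0,1\})$ is
covered by the charts $\varphi_v(W_v)$. Two sections over a connected
domain agree as soon as they agree at one point. Hence, by
(\ref{inv}), we have for $z \in W_u\cap W_v$ the gluing rule
\[\varphi_u(z) = \psi_v(z) \iff
\begin{cases}
\varphi = \psi & \textrm{if } {\rm Im}(z) \ge 0,\\
\varphi r_u = \psi r_v & \textrm{if } {\rm Im}(z) < 0.
\end{cases}\]
(If $z$ is real, then necessarily $u=v$.) This rule describes the
covering $Y'$ in terms of the $r_v$ alone, and (\ref{inv}) does the
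same for the involution $\sigma$ on $Y'$. Completing the covering, we
recover $(Y,\sigma)$ and hence $S$.

For each orbit in $\Omega$, the union of the charts $\varphi_v(W_v)$
with $\varphi$ in that orbit is open and $\sigma$-stable. By the
gluing rule, different orbits give disjoint unions. But $\pi(Y')$ is
connected, being the complement of a finite set in $S$. So there is
only one orbit. \eop

Let $\cT$ be a spherical, Euclidean or hyperbolic triangle in
$\cX = \hat{\CC}$, $\CC$ or $\cU$. We label its vertices anticlockwise
by $0,1,\infty$ and assume that the angle at $v$ is $\pi/l_v$, where
$l_v$ is a positive integer or, at an ideal vertex, $\infty$. Such a
triangle exists whenever all $l_v \ge 2$. Let $R_v$ be the reflection
in the side opposite to $v$. These reflections generate the {\em
extended triangle group} $G = \Gamma^*(l_0,l_1,l_\infty)$, and the
holomorphic elements form a subgroup $G^+$ of index~2. The order in
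which the $l_v$ are listed is immaterial, because mirror image
triangles lead to isomorphic Klein surfaces as quotients. We need the
following classical facts, see \cite{Ca} and \cite{Ma}.

(A) The group $G$ acts discontinuously. Its defining relations are
$R_v^2=1$ and $(R_uR_v)^{l_w}=1$, where $\{u,v,w\} = \{0,1,\infty\}$
and $l_w < \infty$.

(B) Let $h$ be the conformal map from $\cU$ onto the interior of $\cT$
which respects the labels of the vertices. By Schwarz reflection,
$h^{-1}$ extends to a holomorphic map $j: \cX \ra \hat{\CC}$ with
$j\circ R_v = \bar{j}$. It identifies $\cX/G^+$ with
$\hat{\CC}\setminus\{v : l_v=\infty\}$, and over $\CC\setminus\{0,1\}$
it is an unramified covering with group $G^+$.

(C) The groups $\Gamma^*$ and $\Gamma^*(2)$, obtained by adjoining
$z \mapsto -\bar{z}$ to the modular group and to its principal
congruence subgroup of level~2, are extended triangle groups on $\cU$
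of types $(2,3,\infty)$ and $(\infty,\infty,\infty)$. The second has
index~6 in the first.

For a subgroup $K$ of finite index in $G$, the compactification
$\overline{\cX/K}$ is formed by filling in the cusps of the complex
double of $\cX/K$. Nothing is added if $\cX/K$ is compact, as it is
when all $l_v$ are finite.

{\bf (3.2) Lemma.} {\em Let $K$ have finite index in $G$. Then
$\overline{\cX/K}$ has a normalized Belyi function whose sheets
correspond to the cosets $Kg$ in such a way that $r_v$ becomes right
multiplication by $R_v$.}

{\em Proof.} Let $\Lambda$ be the set of these cosets, and let $G$ act
on $\Lambda\times\cX$ by $g(\omega,x) = (\omega g^{-1},gx)$. The
quotient by $G$ is $\cX/K$. The quotient by $G^+$ is the complex
double of $\cX/K$: it is $\cX/(K\cap G^+)$ if $K \not\subseteq G^+$,
and it consists of $\cX/K$ and its mirror image otherwise. Its
involution is $\sigma[\omega,x] = [\omega R_v,R_vx]$, for any $v$.

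By (B), the function $t[\omega,x] := j(x)$ satisfies
$t\circ\sigma=\bar{t}$ and is an unramified covering of degree
$|\Lambda|$ over $\CC\setminus\{0,1\}$. So it extends to a normalized
Belyi function of $\overline{\cX/K}$. Its sheets are the maps
$\varphi^\omega(z) := [\omega,h(z)]$ with $\omega\in\Lambda$. For
$z \in \cU$, the continuation of $h$ across $I_v$ takes the value
$R_vh(z)$ at $\bar{z}$. Hence
\[(\varphi^\omega r_v)(z) = \sigma[\omega,R_vh(z)]
= [\omega R_v,h(z)] = \varphi^{\omega R_v}(z),\]
as claimed. \eop

{\bf (3.3) Proposition.} {\em Let $t$ be a normalized Belyi function
of $S$ whose permutations $r_v$ satisfy the defining relations of $G$.
Let $G$ act on $\Omega$ via $R_v \mapsto r_v$. Then the stabilizer $K$
of any sheet has finite index in $G$, and
$S \cong \overline{\cX/K}$.}

{\em Proof.} By Lemma~(3.1) the action is transitive, so $\Omega$ is
isomorphic to the $G$-set of cosets $Kg$. By Lemma~(3.2), the surfaces
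$S$ and $\overline{\cX/K}$ therefore yield the same three
permutations, and by Lemma~(3.1) they are isomorphic. \eop

{\bf (3.4) Theorem.} {\em Conditions (ii), (iii), (iv) and (v) are
equivalent for every compact connected Klein surface $S$.}

{\em Proof.} Each of (iii), (iv) and (v) implies (ii), by (C) and
Lemma~(3.2). Conversely, assume (ii) and choose a normalized Belyi
function by Lemma~(2.2). The only defining relations of $\Gamma^*(2)$
are $R_v^2=1$, so Proposition~(3.3) gives (iv), and (iii) follows by
(C). To obtain (v), apply Proposition~(3.3) with integers $l_w \ge 2$
such that $(r_ur_v)^{l_w}=1$ for $\{u,v,w\}=\{0,1,\infty\}$. These
exist because $\Omega$ is finite. \eop

\bigskip

\section*{\S 4 Triangular maps on Klein surfaces}

It remains to deal with condition (vi). We do so by recognizing the
blades of a suitable map as the sheets of a Belyi function.

In the theory of \cite{BS}, a map $\cM$ on $S$ is an embedded
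connected graph whose faces are discs or half discs. It has a finite
set of {\em blades}, on which the longitudinal, rotary and transverse
reflections $\lambda$, $\rho$ and $\tau$ act. They satisfy
\[\lambda^2=\rho^2=\tau^2=(\tau\lambda)^2=(\tau\rho)^m
=(\rho\lambda)^n=1,\]
where $(m,n)$ is the type of $\cM$, given by the least common
multiples of the valencies of its vertices and of its faces. Thus
$\Gamma^*(2,m,n)$ acts on the blades, and the stabilizer of a blade is
the {\em map subgroup} for $\cM$.

We need an explicit description only when $\cM$ is a {\em
triangulation}. By this we mean that every closed face is an embedded
triangle and that $\partial S$ is contained in the graph; two faces
may share several edges or vertices. The blades are then the incident
triples (vertex, edge, face), that is, the triangles of the
barycentric subdivision. The reflections $\lambda$, $\rho$ and $\tau$
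change the vertex, the edge and the face, respectively, and keep the
other two entries, except that $\tau$ fixes a blade whose edge lies in
$\partial S$. Here $m\ge 2$ and $n=3$.

{\bf (4.1) Lemma.} {\em Let $\beta: S \ra \Delta$ be induced by a
normalized Belyi function $t$. Then the vertices and sides of $\Delta$
pull back to a triangulation $\cM(t)$ of $S$, whose faces correspond
to the sheets of $t$. The faces containing the edge of $\varphi$ over
$I_v$ are $\varphi$ and $\varphi r_v$, and these coincide exactly when
that edge lies in $\partial S$.}

{\em Proof.} Since $t$ is locally a power map, each sheet $\varphi$
extends continuously to $\Delta$. Then $\pi\circ\varphi$ is a section
of $\beta$, so it embeds the triangle $\Delta$ into $S$. The open
triangles $\pi(\varphi(\cU))$ partition the dense set
$\beta^{-1}(\cU)$, which does not meet $\partial S$. In particular the
closed triangles cover $S$.

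For $x \in I_v$, formula (\ref{inv}) reads
$\sigma(\varphi(x)) = (\varphi r_v)(x)$. Hence
$\pi(\psi(x)) = \pi(\varphi(x))$ if and only if $\psi$ is $\varphi$ or
$\varphi r_v$, and $\pi(\varphi(x)) \in \partial S$ if and only if
$\varphi r_v=\varphi$. Finally, the graph is connected by the
transitivity in Lemma~(3.1). \eop

{\bf (4.2) Theorem.} {\em Conditions (ii) and (vi) are equivalent for
every compact connected Klein surface $S$. The map in (vi) can be
chosen to be a triangulation.}

{\em Proof.} A map subgroup has finite index, so (vi) implies (v), and
hence (ii) by Theorem~(3.4).

Conversely, let $t$ be a normalized Belyi function of $S$. We use the
well-known fact that the function $b$ of Section~2 performs
barycentric subdivision. To verify it, note that
$b(z) \in \RR\cup\{\infty\}$ if and only if $\bar{z}=\gamma(z)$ for
some $\gamma\in\Sigma$. This equation implies $\gamma^2(z)=z$, so for
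$z \in \cU$ the transformation $\gamma$ must be one of the three
involutions $1-z$, $1/z$ and $z/(z-1)$. The points of $\cU$ in
question therefore form the three arcs
\[{\rm Re}(z)=\tfrac{1}{2}, \qquad |z|=1, \qquad |z-1|=1.\]
These are the medians of $\Delta$: they join the vertices $\infty,1,0$
to the points $\frac{1}{2},-1,2$ on the opposite sides, and they meet
at $e^{\pi i/3}$. The values of $b$ at the vertices, at these three
midpoints and at the centre are $0$, $1$ and $\infty$, respectively.

Thus $\cM(b\circ t)$ is the barycentric subdivision of $\cM:=\cM(t)$,
and the vertices, edge midpoints and face centres of $\cM$ lie over
$0$, $1$ and $\infty$. By Lemma~(4.1), the sheets of $b\circ t$ are
the blades of $\cM$, and the permutation $r_v$ belonging to $b\circ t$
moves a blade across the side opposite to its corner over $v$. This
says that
\[r_0=\lambda, \qquad r_1=\rho, \qquad r_\infty=\tau.\]
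So Proposition~(3.3) applies to $b\circ t$ with
$(l_0,l_1,l_\infty) = (m,2,3)$, and the stabilizer $K$ of a sheet is
the map subgroup for $\cM$. As all $l_v$ are finite, we conclude that
$S \cong \cX/K$. \eop

Theorems (2.3), (3.4) and (4.2) together prove the equivalence of the
six conditions in the Introduction.

\end{document}
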